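\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Eloise}{\'Elo\"ise\xspace}
\newcommand{\Abelard}{Abelard\xspace}
\newcommand{\defin}[1]{\textbf{\emph{#1}}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Aut}{\mathcal{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\ann}[1]{\langle #1\rangle}
\newcommand{\ar}{\mathit{ar}}
\newcommand{\ord}{\mathit{ord}}
\newcommand{\col}{\mathit{col}}
\newcommand{\st}{\mathit{st}}
\newcommand{\Fun}{\mathsf{fun}}
\newcommand{\Arg}{\mathsf{arg}}
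\newcommand{\Body}{\mathsf{body}}
\newcommand{\pad}{\#}

\title{Higher-Order Recursion Schemes:\\
A Short Proof of Effective MSO Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If the tree generated by a higher-order recursion scheme satisfies a monadic
second-order formula $\exists X_1\dots\exists X_\ell\,\varphi$, then one can
compute a scheme of the same order that generates this tree with witnesses
marked on it. This is the effective selection theorem, which contains both the
decidability of model-checking and logical reflection. We give a short proof
of it, using only Rabin's translation of formulas into tree automata and the
positional determinacy of finite parity games. We reduce the problem to a
finite game in which a winning strategy has the same shape whichever player
owns it. One lemma with three cases then replaces the soundness and
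completeness theorems of earlier proofs. The result carries over to
collapsible pushdown automata by the known translations between the two models.
\end{abstract}

\section{Introduction}

This paper concerns the selection problem for monadic second-order (MSO) logic
on trees generated by higher-order recursion schemes. We give a new proof that
the problem has an effective solution, and we obtain local and global
model-checking as special cases.

\subsection*{From Model-Checking to Selection}

A recursion scheme is a finite system of simply typed equations whose unfolding
is a possibly infinite tree. Rabin's theorem~\cite{Rabin69} shows that the MSO
theory of this tree is decidable for schemes of order $0$. Knapik, Niwi\'nski
and Urzyczyn~\cite{KNU02} reached all orders under a syntactic restriction
called safety, and Ong~\cite{Ong06} removed the restriction.

Two stronger results followed. \emph{Reflection}~\cite{BCOS10} says that a
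scheme can mark the nodes that satisfy a formula $\varphi(x)$.
\emph{Selection}, due to Carayol and Serre~\cite{CS12}, says that a scheme can
mark some set that satisfies a formula $\varphi(X)$, even when no such set is
definable. Broadbent, Carayol, Ong and Serre~\cite{BCOS20} give a unified
account of these results, in which selection is the most general statement.
Their proof converts the scheme into a collapsible pushdown automaton (CPDA),
and its main ingredient is the construction of winning strategies for parity
games on CPDA, which occupies a separate paper~\cite{BCHMOS21}.

\subsection*{Main Results}

We prove the selection theorem of~\cite[Section~9]{BCOS20} in full
(Theorem~\ref{thm:selection}). The scheme may have any order, may be unsafe and
may diverge. The formula may have any number of free set variables, and the
selecting scheme has the order of the given one.

As in several earlier proofs, we build from the scheme and a tree automaton a
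finite parity game, in which \Eloise makes claims about subterms and \Abelard
challenges them. Our contribution is the proof that this game is correct. It
rests on two observations.

The first one removes the need for a completeness theorem. In our game the test
made at a variable is plain membership in a set. Up to complementing such sets,
a positional strategy of \Abelard has the same shape as one of \Eloise
(Lemma~\ref{lem:duality}). Since one of them wins the finite game, it is enough
to transfer a winning strategy from the finite game to the tree, by one argument
that does not depend on who the winner is.

The second one makes this transfer short (Lemma~\ref{lem:transfer}). We fix a
play on the tree, and we define by induction on types when a term is
\emph{active} at a given time of that play. Following active terms yields a play
of the finite game with the same winner. The argument is carried out on the
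terms of the selecting scheme, so it also proves that this scheme is correct.

The proof uses no abstract machine, no normalisation or subject expansion
theorem, no ordinal signatures and no reduction of the order of the scheme.
The translations between schemes and CPDA serve only to restate the final
result for CPDA.

\subsection*{Related Work}

Two other proofs of selection work directly on schemes. Haddad~\cite{Haddad13}
starts from the intersection type system of Kobayashi and Ong~\cite{KO09} and
from its soundness and completeness. Grellois and Melli\`es~\cite{GM15} use a
finitary model of linear logic, whose connection with parity automata also goes
back to that type system (see~\cite{GM15b}). Both proofs produce a scheme with
annotated symbols and duplicated arguments, and we take this idea from them.

For the decision problem alone, the simplest proof that we know is that of
Parys~\cite{Parys21}. It lowers the order of the scheme one unit at a time. Each
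step is justified by reordering reductions with explicit substitutions, matching
the reductions of the two schemes, and transferring the strategies of the two
players. Other approaches use games over B\"ohm trees~\cite{TO14} or finite
models~\cite{SW15,Wal19}.

Our finite game is not new in substance. Its claims are the types
of~\cite{KO09}. Its claim-and-challenge rule comes from Walukiewicz's treatment
of pushdown games~\cite{Wal01}, and it is very close to the game that Salvati
and Walukiewicz~\cite{SW14} derive from the Krivine machine.
Lemma~\ref{lem:duality} is an instance of the usual exchange of conjunctions and
disjunctions; negation of intersection types was studied by
Tsukada~\cite{Tsukada16}. The notion of an active term is a negated form of
Tait's reducibility~\cite{Tait67}. Following a failure of reducibility along an
infinite branch is a known method for circular proofs, see for example
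Das~\cite{Das20}. Kobayashi, Tsukada and Watanabe~\cite{KTW18} use an opposite
game, together with values defined by induction on types from a fixed reduction
sequence, to verify call sequences of programs. We have not found these ideas
combined into a proof of selection, or of Ong's theorem.

\subsection*{Structure of This Paper}

Sections~\ref{sec:prelim} and~\ref{sec:schemes} fix the definitions, and
Section~\ref{sec:known} states the three results that we cite.
Section~\ref{sec:game} defines the finite game, and Section~\ref{sec:annotated}
transfers its winning strategy to the tree. The selection theorem is proved in
Section~\ref{sec:selection}, and Section~\ref{sec:consequences} derives
model-checking and reflection from it.

\section{Preliminaries}\label{sec:prelim}

\subsection{Trees and Logic}

A \defin{ranked alphabet} $\Sigma$ is a finite set of symbols $a$, each with an
arity $\ar(a)\geq 0$. A \defin{$\Sigma$-tree} $t$ maps a non-empty prefix-closed
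set of words over the positive integers, its nodes, to $\Sigma$, in such a way
that the children of a node $u$ are exactly the words $ui$ with
$1\leq i\leq\ar(t(u))$. MSO formulas refer to the labels, the child relations
and the prefix order.

For $\ell\geq 0$, let $\Sigma_\ell=\Sigma\times\{0,1\}^\ell$, where $(a,b)$ has
the arity of $a$. A \defin{marking} of $t$ is a $\Sigma_\ell$-tree whose
projection on $\Sigma$ is $t$. It encodes $\ell$ sets of nodes, one for each bit.
It is a \defin{selector} for a formula $\varphi(X_1,\dots,X_\ell)$ in $t$ if
these sets satisfy $\varphi$ in $t$.

\subsection{Types and Terms}

\defin{Types} are built from the ground type $o$ with $\to$. Each has a unique
form $\sigma_1\to\dots\to\sigma_k\to o$. Its \defin{order} is $0$ if $k=0$, and
$1+\max_j\ord(\sigma_j)$ otherwise. \defin{Terms} are built from typed symbols
and variables by well-typed application. A term is \emph{closed} if it has no
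variable, and \emph{ground} if it has type $o$. A symbol of arity $r$ has type
$o\to\dots\to o\to o$ with $r$ arguments.

\subsection{Games}

A \defin{parity game} is a directed graph, possibly with parallel edges, with an
initial vertex. Each vertex belongs to \Eloise or to \Abelard, and each edge has
a colour in a finite set $C=\{0,\dots,d\}$. A \defin{play} is a maximal path from
the initial vertex, the owner of each vertex choosing the next edge. A finite
play is lost by the player who is stuck. An infinite play is won by \Eloise if
the greatest colour occurring infinitely often is even, and by \Abelard otherwise.

A strategy is \defin{winning} if its player wins every play consistent with it.
A \defin{positional} strategy fixes one outgoing edge at every vertex of its
player that has one.

\subsection{Tree Automata}

A \defin{tree automaton} $\Aut=(Q,q_0,\Delta,\col)$ has a finite set $Q$ of
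states, an initial state $q_0$, a colouring $\col:Q\to C$, and a set $\Delta$ of
transitions $(q,a,q_1,\dots,q_{\ar(a)})$. A \defin{run} on $t$ is a map $\pi$
from nodes to states such that $\pi(\varepsilon)=q_0$ and
$(\pi(u),t(u),\pi(u1),\dots,\pi(ur))\in\Delta$ for every node $u$, where
$r=\ar(t(u))$. The automaton \defin{accepts} $t$ if it has a run in which, on
every infinite branch, the greatest colour occurring infinitely often is even.

\section{Recursion Schemes}\label{sec:schemes}

A \defin{recursion scheme} $\Sch$ has a ranked alphabet $\Sigma$ of terminals
containing a symbol $\bot$ of arity $0$, a finite set of typed non-terminals, and
an initial non-terminal $I:o$. Each non-terminal
$F:\sigma_1\to\dots\to\sigma_k\to o$ has one rule
\[ F\,x_1\cdots x_k\;\to\; e, \]
where the $x_j:\sigma_j$ are distinct variables, and $e$ is a ground term built
from terminals, non-terminals and the $x_j$. The scheme has \defin{order $n$} if
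the types of its non-terminals have order at most $n$.

A closed ground term $F\,s_1\cdots s_k$ \emph{head-rewrites} to
$e[s_1/x_1,\dots,s_k/x_k]$. The tree $\val{s}$ \defin{generated} by a closed
ground term $s$ is defined as follows. If head rewriting leads from $s$ to a term
$a\,s_1\cdots s_r$ with $a\in\Sigma$, then $\val{s}$ has root label $a$ and
subtrees $\val{s_1},\dots,\val{s_r}$. If head rewriting goes on forever, then
$\val{s}$ is a leaf labelled $\bot$. We put $\val{\Sch}=\val{I}$. This is the
outermost form of the usual definition; by standardisation, it gives the same
tree as the limit of unrestricted rewriting used in~\cite{BCOS20}.

A scheme is \defin{guarded} if each rule has the form
\[ F\,x_1\cdots x_k\;\to\; a_F\,e_{F,1}\cdots e_{F,r}, \]
where $a_F$ is a terminal of arity $r\geq 0$ and the terms $e_{F,i}$ contain no
terminal. In that case $\val{F\,s_1\cdots s_k}$ has root label $a_F$, and its
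$i$-th subtree is generated by $e_{F,i}[s_1/x_1,\dots,s_k/x_k]$.

\section{Known Results}\label{sec:known}

The proof for schemes uses two classical theorems.

\begin{theorem}[Rabin~\cite{Rabin69}; see~\cite{Thomas97}]\label{thm:rabin}
From an MSO formula $\varphi(X_1,\dots,X_\ell)$ over $\Sigma$-trees one can
compute a tree automaton over $\Sigma_\ell$ that accepts a marking of a tree $t$
if and only if this marking is a selector for $\varphi$ in $t$.
\end{theorem}

\begin{theorem}[\cite{EJ91,Zielonka98}]\label{thm:positional}
In a finite parity game, one of the players has a positional winning strategy.
This player and such a strategy can be computed.
\end{theorem}

The second theorem is often stated for coloured vertices and without dead ends.
Our version follows by subdividing edges and adding loops.

The third result is needed only for the last sentence of
Theorem~\ref{thm:selection}. We use nothing else about CPDA, so we refer
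to~\cite{HMOS17} for their definition.

\begin{theorem}[Hague, Murawski, Ong and Serre~\cite{HMOS17}]\label{thm:equi}
From an order-$n$ recursion scheme one can compute an order-$n$ CPDA that
generates the same tree, and conversely.
\end{theorem}

\section{A Finite Parity Game}\label{sec:game}

In this section and the next, we fix a guarded scheme $\Sch$ generating a
$\Sigma$-tree $t$, and a tree automaton $\Aut=(Q,q_0,\Delta,\col)$ over
$\Sigma_\ell$ with colours in $C=\{0,\dots,d\}$.

\subsection{Claims and Judgements}

For each type $\sigma$ we define a finite set $\Theta_\sigma$ of \defin{claims}
and a finite set $J_\sigma$ of \defin{indices}:
\[
\Theta_o=Q,\qquad
\Theta_{\sigma\to\tau}=\{\,U\to\theta \mid U\subseteq J_\sigma,\
\theta\in\Theta_\tau\,\},\qquad
J_\sigma=C\times\Theta_\sigma .
\]
Here $U\to\theta$ is just a notation for a pair. Every claim has the form
$\theta=U_1\to\dots\to U_k\to q$, and its \emph{state} is $\st(\theta)=q$.
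Informally, \Eloise claims that she can build an accepting run from $q$, provided
that she may use the $j$-th argument as $U_j$ permits. An index $(c,\beta)\in U_j$
permits her to rely on the claim $\beta$ for that argument when the greatest
colour seen since it was passed is exactly $c$.

A \defin{judgement} is a tuple $p=(M,\theta,\Gamma,m)$ in which
\begin{itemize}
\item $M$ is $I$ or a subterm of some $e_{F,i}$, and $\theta$ is a claim for the
type of $M$;
\item $\Gamma$ is defined on a set of variables of $\Sch$ that includes those of
$M$, and it maps each $x:\sigma$ in this set to a subset of $J_\sigma$;
\item $m\in C$; informally, it is the greatest colour seen since these variables
were bound.
\end{itemize}
There are finitely many judgements. The state of $p$ is $\st(\theta)$. We say that
$p$ is a \emph{variable}, an \emph{application} or a \emph{call} when $M$ is
respectively a variable, an application or a non-terminal.

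\subsection{Rules of the Game}

The game $\GG$ starts at $p_0=(I,q_0,\emptyset,0)$. A round from a judgement $p$
is played as follows.

\begin{description}
\item[Variable.] If $p=(x,\theta,\Gamma,m)$, the play ends. \Eloise wins if
$(m,\theta)\in\Gamma(x)$, and \Abelard wins otherwise. Formally, $p$ is a dead end
that belongs to the loser.

\item[Application.] If $p=(M\,N,\theta,\Gamma,m)$ with $N:\sigma$, put, for
$U\subseteq J_\sigma$ and $(c,\beta)\in J_\sigma$,
\[
\Fun(p,U)=(M,\,U\to\theta,\,\Gamma,\,m),\qquad
\Arg(p,c,\beta)=(N,\,\beta,\,\Gamma,\,\max(m,c)).
\]
\Eloise chooses $U$ and moves to a vertex $(p,U)$. Then \Abelard either
\emph{accepts} and moves to $\Fun(p,U)$ with colour $0$, or \emph{challenges} some
$(c,\beta)\in U$ and moves to $\Arg(p,c,\beta)$ with colour $c$.

\item[Call.] Let $p=(F,\,U_1\to\dots\to U_k\to q,\,\Gamma,\,m)$, where $F$ has
parameters $x_1,\dots,x_k$. A transition \emph{fits} $p$ if it has the form
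$\delta=(q,(a_F,b),q_1,\dots,q_r)$ for some $b\in\{0,1\}^\ell$. \Eloise chooses
$\delta\in\Delta$ that fits $p$ and moves to a vertex $(p,\delta)$. Then \Abelard
chooses $i\in\{1,\dots,r\}$ and moves with colour $\col(q)$ to
\[
\Body(p,\delta,i)=\bigl(e_{F,i},\;q_i,\;(x_j\mapsto U_j)_{1\leq j\leq k},\;
\col(q)\bigr).
\]
\end{description}
All moves of \Eloise have colour $0$. The colour of a round is that of
\Abelard's move.

\subsection{Duality}

By Theorem~\ref{thm:positional}, we can compute the winner $P$ of $\GG$ and a
positional winning strategy $f$ for $P$. Both are fixed from now on. We write
$p\Rightarrow_c p'$ if some round of colour $c$, consistent with $f$, leads from
$p$ to $p'$. For $U\subseteq J_\sigma$, we let
\[
U^P=\begin{cases}
U&\text{if $P$ is \Eloise,}\\
J_\sigma\setminus U&\text{if $P$ is \Abelard.}
\end{cases}
\]
Thus $P$ wins at $(x,\theta,\Gamma,m)$ exactly when $(m,\theta)\in\Gamma(x)^P$.
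The same notation gives a common description of the two players' strategies at
applications.

\begin{lemma}\label{lem:duality}
For every application $p$, one can compute a set $U_p$ such that
\[
p\Rightarrow_0\Fun(p,U_p)
\qquad\text{and}\qquad
p\Rightarrow_c\Arg(p,c,\beta)\ \text{ for all }(c,\beta)\in U_p^P .
\]
\end{lemma}

\begin{proof}
If $P$ is \Eloise, let $U_p$ be the set that $f$ chooses at $p$.

If $P$ is \Abelard, let $R$ be the set of indices that $f$ challenges at some
vertex $(p,U)$, and let $U_p$ be the complement of $R$. At $(p,U_p)$, the strategy
$f$ cannot challenge, since the challenged index would lie in both $U_p$ and $R$.
So it accepts. Each index in $U_p^P=R$ is challenged at some $(p,U)$, and \Eloise
is free to move there.
\end{proof}

\section{Annotated Terms}\label{sec:annotated}

\subsection{The Translation}

We replace each argument by a family of copies, one for each index. On types, put
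$o^*=o$ and $(\sigma\to\tau)^*=\sigma^*\to\dots\to\sigma^*\to\tau^*$, with
$|J_\sigma|$ copies of $\sigma^*$. By induction, $\ord(\sigma^*)=\ord(\sigma)$.

\defin{Annotated terms} are built from the following symbols:
\begin{itemize}
\item a variable $x_{c,\beta}:\sigma^*$ for each variable $x:\sigma$ of $\Sch$ and
each $(c,\beta)\in J_\sigma$;
\item a non-terminal $F_p:\sigma^*$ for each call $p$ whose term is $F:\sigma$.
\end{itemize}
A \defin{bundle} of type $\sigma$ is a family
$B=(B_{c,\beta})_{(c,\beta)\in J_\sigma}$ of annotated terms of type $\sigma^*$.
We write $K\,B$ for the application of $K$ to all the members of $B$, in a fixed
order, and $\bar x$ for the bundle of the variables $x_{c,\beta}$. An
\emph{environment} $\rho$ maps variables of $\Sch$ to closed bundles of their
types, and $K\rho$ is obtained from $K$ by replacing each $x_{c,\beta}$ with
$\rho(x)_{c,\beta}$.

To a judgement $p=(M,\theta,\Gamma,m)$ with $M:\sigma$ we associate an annotated
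term $\ann{p}:\sigma^*$, by induction on $M$:
\[
\ann{p}=\begin{cases}
x_{m,\theta}&\text{if $M$ is the variable $x$,}\\
F_p&\text{if $M$ is the non-terminal $F$,}\\
\ann{\Fun(p,U_p)}\ \bigl(\ann{\Arg(p,c,\beta)}\bigr)_{(c,\beta)}
&\text{if $M$ is an application.}
\end{cases}
\]

\begin{example}
Consider the rule $F\,x\to a\,x\,(F\,x)$ with $x:o$, a call $p$ on $F$, and a
transition $\delta=(q,(a,b),q_1,q_2)$ that fits $p$. Let $m=\col(q)$. Then, for
some call $p'$ with state $q_2$,
\[
\ann{\Body(p,\delta,1)}=x_{m,q_1},\qquad
\ann{\Body(p,\delta,2)}=F_{p'}\,\bigl(x_{\max(m,c),q'}\bigr)_{(c,q')\in C\times Q}.
\]
The colour just seen is recorded by re-indexing the bundle.
\end{example}

\subsection{The Acceptance Game}

We define a second parity game $\HH$. Its \emph{positions} are the closed ground
annotated terms, and it starts at $\ann{p_0}$. Every position has a unique form
$T=F_p\,B_1\cdots B_k$, where $B_j$ is a bundle of the type of the $j$-th
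parameter $x_j$ of $F$. A round from $T$ offers the same choices, with the same
colours, as a round from the call $p$ in $\GG$. \Eloise chooses a transition
$\delta$ that fits $p$, \Abelard chooses a direction $i$, and the next position is
\begin{equation}\label{eq:step}
\ann{\Body(p,\delta,i)}\rho,\qquad\text{where }\rho(x_j)=B_j
\text{ for }1\leq j\leq k .
\end{equation}
Player $P$ can therefore play in $\HH$ by choosing what $f$ chooses at $p$ or at
$(p,\delta)$. We call this strategy $f^*$.

The next lemma says that $\HH$ is the game in which \Eloise builds a marking of
$t$ and a run on it, while \Abelard chooses a branch.

\begin{lemma}\label{lem:erasure}
Suppose that a play of $\HH$ reaches $F_p\,B_1\cdots B_k$, and let $u$ be the word
of directions chosen so far. Then $u$ is a node of $t$, and $t(u)=a_F$. The state
of $p$ is $q_0$ if $u$ is empty. Otherwise it is $q_i$, where
$(q,(a,b),q_1,\dots,q_r)$ and $i$ are the choices of the last round.
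\end{lemma}

\begin{proof}
Define inductively when an annotated term is a \emph{$q$-copy} of a term of $\Sch$.
The non-terminal $F_p$ is a $q$-copy of $F$ if $p$ has state $q$. The variable
$x_{c,\beta}$ is a $\st(\beta)$-copy of $x$. The term $K\,B$ is a $q$-copy of
$M\,N$ if $K$ is a $q$-copy of $M$ and $B$ \emph{copies} $N$, which means that each
$B_{c,\beta}$ is a $\st(\beta)$-copy of $N$. Induction on $M$ gives two facts.
\begin{enumerate}
\item The term $\ann{(M,\theta,\Gamma,m)}$ is a $\st(\theta)$-copy of $M$.
\item If $K$ is a $q$-copy of a term $M$ with variables among $x_1,\dots,x_k$, and
each $\rho(x_j)$ copies $s_j$, then $K\rho$ is a $q$-copy of
$M[s_1/x_1,\dots,s_k/x_k]$.
\end{enumerate}
We show along the play that the current position is a $q$-copy of a term $s$ that
generates the subtree of $t$ at $u$, where $q$ is the state announced in the lemma.
Initially we take $s=I$. If $F_p\,B_1\cdots B_k$ is a $q$-copy of $s$, then $p$ has
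state $q$ and $s=F\,s_1\cdots s_k$, where $B_j$ copies $s_j$. Hence $t(u)=a_F$, and
the subtree at $ui$ is generated by $e_{F,i}[s_1/x_1,\dots,s_k/x_k]$. By the two
facts, the next position~\eqref{eq:step} is a $q_i$-copy of that term.
\end{proof}

\subsection{Transferring the Strategy}

We come to the main step.

\begin{lemma}\label{lem:transfer}
The strategy $f^*$ is winning for $P$ in $\HH$.
\end{lemma}

\begin{proof}
Fix a play $\lambda$ of $\HH$ consistent with $f^*$, with positions
$T_0,T_1,\dots$ A \emph{time} is a number $h$ such that $T_h$ exists. For times
$g\leq h$, let $\kappa(g,h)$ be the greatest colour seen between $T_g$ and $T_h$,
with $\kappa(h,h)=0$. Thus $\kappa(g,h')=\max(\kappa(g,h),\kappa(h,h'))$ whenever
$g\leq h\leq h'$.

We define two notions by induction on the type
$\sigma=\sigma_1\to\dots\to\sigma_k\to o$.
\begin{itemize}
\item A closed term $K:\sigma^*$ is \defin{active} for a claim
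$U_1\to\dots\to U_k\to q$ in $\Theta_\sigma$ at time $h$ if
$T_h=K\,B_1\cdots B_k$, where each $B_j$ is a bundle of type $\sigma_j$ that is
quiet for $U_j$ from time $h$.
\item A closed bundle $B$ of type $\sigma$ is \defin{quiet} for
$U\subseteq J_\sigma$ from time $g$ if there are no time $h\geq g$ and index
$(c,\beta)\in U^P$ such that $c=\kappa(g,h)$ and $B_{c,\beta}$ is active for
$\beta$ at time $h$.
\end{itemize}
The first notion at $\sigma$ uses the second only at the types $\sigma_j$, so the
definition is well founded. For $\sigma=o$, being active at time $h$ just means
being equal to $T_h$.

Let $p=(M,\theta,\Gamma,m)$ be a judgement and $h$ a time. We call $(p,h)$ a
\defin{checkpoint} if there are a time $g\leq h$ and an environment $\rho$, with
the same domain as $\Gamma$, such that
\begin{enumerate}
\item[(a)] $m=\kappa(g,h)$;
\item[(b)] for each $x$ in this domain, $\rho(x)$ is quiet for $\Gamma(x)$ from
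time $g$;
\item[(c)] $\ann{p}\rho$ is active for $\theta$ at time $h$.
\end{enumerate}
The pair $(p_0,0)$ is a checkpoint, with $g=0$ and $\rho$ empty. Now let $(p,h)$ be
a checkpoint such that $p$ is reached in a play of $\GG$ consistent with $f$. We
show that either $\lambda$ is finite and won by $P$, or there is a checkpoint
$(p',h')$ with
\begin{equation}\label{eq:next}
h'\geq h\qquad\text{and}\qquad p\Rightarrow_{\kappa(h,h')}p' .
\end{equation}

\smallskip\noindent\emph{Variable.}
Let $M=x$. Since $f$ is winning, $(m,\theta)\in\Gamma(x)^P$. By (a) and (c), we
have $m=\kappa(g,h)$, and $\ann{p}\rho=\rho(x)_{m,\theta}$ is active for $\theta$
at time $h$. This contradicts (b), so this case does not occur.

\smallskip\noindent\emph{Application.}
Here $\ann{p}\rho=K\,B$, where $K=\ann{\Fun(p,U_p)}\rho$ and
$B_{c,\beta}=\ann{\Arg(p,c,\beta)}\rho$.

If $B$ is quiet for $U_p$ from time $h$, then by (c) the term $K$ is active for
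$U_p\to\theta$ at time $h$. So $(\Fun(p,U_p),h)$ is a checkpoint, with the same $g$
and $\rho$.

Otherwise there are $h'\geq h$ and $(c,\beta)\in U_p^P$ such that $c=\kappa(h,h')$
and $B_{c,\beta}$ is active for $\beta$ at time $h'$. Since
$\max(m,c)=\kappa(g,h')$, the pair $(\Arg(p,c,\beta),h')$ is a checkpoint, again
with the same $g$ and $\rho$.

In both cases Lemma~\ref{lem:duality} gives~\eqref{eq:next}.

\smallskip\noindent\emph{Call.}
Let $M=F$ and $\theta=U_1\to\dots\to U_k\to q$. By (c), we have
$T_h=F_p\,B_1\cdots B_k$, where $B_j$ is quiet for $U_j$ from time $h$. The choices
made from $T_h$ in $\lambda$ can be made from $p$ in $\GG$, and they are consistent
with $f$.

If a player is stuck in this round of $\lambda$, then the same player is stuck in a
play of $\GG$ consistent with $f$. That player is not $P$, so $P$ wins $\lambda$.

Otherwise, let $\delta$ and $i$ be the choices, and let $p'=\Body(p,\delta,i)$. The
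round has colour $\col(q)=\kappa(h,h+1)$ in both games, and
$T_{h+1}=\ann{p'}\rho'$, where $\rho'(x_j)=B_j$. So $(p',h+1)$ is a checkpoint,
with $h$ and $\rho'$ in the roles of $g$ and $\rho$, and~\eqref{eq:next} holds.

\smallskip
We iterate this step from $(p_0,0)$. If the iteration stops, then $P$ wins
$\lambda$. Otherwise we obtain checkpoints $(p_j,h_j)$ for all $j\geq 0$, and
$p_0,p_1,\dots$ are the judgements of an infinite play of $\GG$ consistent with
$f$, whose $j$-th round has colour $\kappa(h_j,h_{j+1})$. A step from an
application shortens the term of the judgement, so infinitely many $p_j$ are calls.
Each call advances the time, so the $h_j$ tend to infinity.

The times $h_j$ therefore cut $\lambda$ into finite blocks. The colours of the
rounds in $\GG$ are the maxima of these blocks, with $0$ for an empty block. Hence
the greatest colour occurring infinitely often is the same in the two plays.
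Player $P$ wins the play of $\GG$, and so wins $\lambda$.
\end{proof}

\section{Selection}\label{sec:selection}

We first treat guarded schemes and automata.

\begin{proposition}\label{prop:guarded}
Given a guarded order-$n$ scheme $\Sch$ over $\Sigma$ and a tree automaton $\Aut$
over $\Sigma_\ell$, one can decide whether $\Aut$ accepts some marking of
$\val{\Sch}$. If it does, one can compute a guarded order-$n$ scheme that generates
such a marking.
\end{proposition}

\begin{proof}
Let $t=\val{\Sch}$. Build $\GG$, and compute $P$, $f$ and the sets $U_p$.

Suppose that $P$ is \Abelard. If $\Aut$ had an accepting run $\pi$ on a marking of
$t$, then \Eloise could play in $\HH$ as follows: after the directions $u$, she
chooses the transition that $\pi$ uses at $u$. By Lemma~\ref{lem:erasure} and
induction on $|u|$, the current call has state $\pi(u)$ and this transition fits
it. So she is never stuck, and the rounds of an infinite play have the colours of a
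branch of $\pi$. She would win against $f^*$, contrary to
Lemma~\ref{lem:transfer}. Hence no marking is accepted.

Suppose that $P$ is \Eloise. We define a scheme whose non-terminals are the $F_p$
and whose initial symbol is $\ann{p_0}$. If $f$ chooses
$\delta=(q,(a_F,b),q_1,\dots,q_r)$ at the call $p$, the rule for $F_p$ is
\[
F_p\,\bar x_1\cdots\bar x_k\;\to\;
(a_F,b)\ \ann{\Body(p,\delta,1)}\cdots\ann{\Body(p,\delta,r)} .
\]
If no transition fits $p$, we use the default right-hand side $(\bot,0^\ell)$. This
scheme is guarded, and it has order $n$ because $\ord(\sigma^*)=\ord(\sigma)$. Let
$t'$ be its tree.

Compare the rule with~\eqref{eq:step}. By induction on $|u|$, the subtree of $t'$
at a node $u$ is generated by the position of $\HH$ reached when \Eloise follows
$f^*$ and \Abelard chooses the directions $u$. By Lemma~\ref{lem:transfer}, \Eloise
is not stuck there, so no default rule is used. Let $F_p$ be the head of this
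position, and let $\pi(u)$ be the state of $p$. By Lemma~\ref{lem:erasure}, the
tree $t'$ is a marking of $t$, and $\pi$ is a run of $\Aut$ on $t'$. The infinite
branches of $\pi$ correspond to plays consistent with $f^*$, so $\pi$ is accepting
by Lemma~\ref{lem:transfer}.
\end{proof}

It remains to remove the assumption that the scheme is guarded. We use the usual
device of making rewriting steps visible (see~\cite[Section~8.1]{BCOS20}).

\begin{theorem}[Effective MSO selection]\label{thm:selection}
There is an algorithm that takes an order-$n$ recursion scheme generating a tree
$t$ and an MSO formula $\varphi(X_1,\dots,X_\ell)$, decides whether
$t\models\exists X_1\dots\exists X_\ell\,\varphi$, and if so outputs an order-$n$
recursion scheme that generates a selector for $\varphi$ in $t$. The same holds for
order-$n$ collapsible pushdown automata.
\end{theorem}

\begin{proof}
We first arrange that each right-hand side either has the guarded form or contains
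no terminal. If $n\geq 1$, replace each terminal $a$ in the rules by a fresh
non-terminal $A$, and add the rule $A\,x_1\cdots x_r\to a\,x_1\cdots x_r$. If
$n=0$, all arguments are closed and ground, and we name each of them by a fresh
non-terminal of type $o$. This changes neither the tree nor the order.

Next, replace each right-hand side $e$ that contains no terminal by $\pad\,e$,
where $\pad$ is a fresh terminal of arity $1$. The resulting scheme is guarded and
has order $n$. Its tree $t^\pad$ is obtained from $t$ by inserting finite chains of
$\pad$, and by replacing each leaf that comes from endless head rewriting with an
infinite chain of $\pad$.

Call a node of $t^\pad$ \emph{critical} if it is the top of a maximal infinite
chain of $\pad$, and \emph{visible} if it is critical or not labelled $\pad$. The
tree $t$ is isomorphic to the tree of visible nodes, in which a critical node is
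read as a leaf $\bot$, and the $i$-th child of any other visible node $u$ is the
first visible node at or below $ui$. All these notions are MSO-definable. By
relativising $\varphi$, we compute a formula $\varphi^\pad(X_1,\dots,X_\ell,Z)$
that holds in $t^\pad$ exactly when $Z$ is the set of critical nodes and the
restrictions of the $X_j$ to the visible nodes satisfy $\varphi$ in $t$. So
$\varphi$ has a selector in $t$ if and only if $\varphi^\pad$ has one in $t^\pad$.

By Theorem~\ref{thm:rabin} and Proposition~\ref{prop:guarded}, we can decide this,
and in the positive case compute a guarded order-$n$ scheme that generates a
selector for $\varphi^\pad$. We modify its right-hand sides as follows, where
$a\in\Sigma$, $b\in\{0,1\}^\ell$, and the last bit is that of $Z$:
\[
(\pad,b,0)\,e\ \mapsto\ e,\qquad
(\pad,b,1)\,e\ \mapsto\ (\bot,b),\qquad
(a,b,z)\,e_1\cdots e_r\ \mapsto\ (a,b)\,e_1\cdots e_r .
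\]
Head rewriting in the modified scheme skips the finite chains of $\pad$ and stops
with a leaf at the top of each infinite one. The scheme therefore generates the
tree of visible nodes with their marks $b$, which is a selector for $\varphi$ in
$t$.

Given a CPDA, we convert it into a scheme by Theorem~\ref{thm:equi}, apply the
above, and convert the result back.
\end{proof}

\begin{remark}
Fix $n\geq 1$. For a type $\sigma$ of order $j$, the size of $\Theta_\sigma$ is at
most $j$-fold exponential in a polynomial of $|\sigma|$, $|Q|$ and $d$. Terms in an
order-$n$ scheme have order at most $n$, and arguments and variables have order at
most $n-1$. Hence $\GG$ and the scheme built in Proposition~\ref{prop:guarded} have
at most $n$-fold exponential size in the sizes of $\Sch$ and $\Aut$.
\end{remark}

\section{Some Consequences of Selection}\label{sec:consequences}

As observed in~\cite{BCOS20}, the two model-checking theorems are special cases of
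selection. We did not use them above, so they too receive new proofs.

\begin{corollary}[Local model-checking~\cite{Ong06}]
The MSO theory of the tree generated by a recursion scheme is decidable, uniformly
in the scheme.
\end{corollary}

\begin{proof}
Take $\ell=0$ in Theorem~\ref{thm:selection}.
\end{proof}

\begin{corollary}[Reflection~\cite{BCOS10}]
From an order-$n$ scheme generating a tree $t$, and an MSO formula $\psi(x)$ or a
formula of the modal $\mu$-calculus, one can compute an order-$n$ scheme that
generates $t$ with exactly the nodes satisfying the formula marked.
\end{corollary}

\begin{proof}
A $\mu$-calculus formula translates effectively into an MSO formula $\psi(x)$. The
required tree is the only selector for
$\forall x\,(x\in X\Leftrightarrow\psi(x))$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCHMOS21}
C.~H. Broadbent, A.~Carayol, M.~Hague, A.~S. Murawski, C.-H.~L. Ong and O.~Serre.
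Collapsible pushdown parity games.
\emph{ACM Transactions on Computational Logic} 22(3), 2021.

\bibitem{BCOS10}
C.~H. Broadbent, A.~Carayol, C.-H.~L. Ong and O.~Serre.
Recursion schemes and logical reflection.
In \emph{LICS 2010}, 120--129.

\bibitem{BCOS20}
C.~H. Broadbent, A.~Carayol, C.-H.~L. Ong and O.~Serre.
Higher-order recursion schemes and collapsible pushdown automata: logical
properties. arXiv:2010.06366, 2020.

\bibitem{CS12}
A.~Carayol and O.~Serre.
Collapsible pushdown automata and labeled recursion schemes: equivalence, safety
and effective selection. In \emph{LICS 2012}, 165--174.

\bibitem{Das20}
A.~Das.
A circular version of G\"odel's T and its abstraction complexity.
arXiv:2012.14421, 2020.

\bibitem{EJ91}
E.~A. Emerson and C.~S. Jutla.
Tree automata, mu-calculus and determinacy.
In \emph{FOCS 1991}, 368--377.

\bibitem{GM15}
C.~Grellois and P.-A. Melli\`es.
Finitary semantics of linear logic and higher-order model-checking.
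In \emph{MFCS 2015}, 256--268. arXiv:1502.05147.

\bibitem{GM15b}
C.~Grellois and P.-A. Melli\`es.
Relational semantics of linear logic and higher-order model-checking.
In \emph{CSL 2015}. arXiv:1501.04789.

\bibitem{Haddad13}
A.~Haddad.
Model checking and functional program transformations.
In \emph{FSTTCS 2013}, 115--126.

\bibitem{HMOS17}
M.~Hague, A.~S. Murawski, C.-H.~L. Ong and O.~Serre.
Collapsible pushdown automata and recursion schemes.
\emph{ACM Transactions on Computational Logic} 18(3), 25:1--25:42, 2017.

\bibitem{KNU02}
T.~Knapik, D.~Niwi\'nski and P.~Urzyczyn.
Higher-order pushdown trees are easy.
In \emph{FoSSaCS 2002}, 205--222.

\bibitem{KO09}
N.~Kobayashi and C.-H.~L. Ong.
A type system equivalent to the modal mu-calculus model checking of higher-order
recursion schemes. In \emph{LICS 2009}, 179--188.

\bibitem{KTW18}
N.~Kobayashi, T.~Tsukada and K.~Watanabe.
Higher-order program verification via HFL model checking.
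In \emph{ESOP 2018}. arXiv:1710.08614.

\bibitem{Ong06}
C.-H.~L. Ong.
On model-checking trees generated by higher-order recursion schemes.
In \emph{LICS 2006}, 81--90.

\bibitem{Parys21}
P.~Parys.
Higher-order model checking step by step.
In \emph{ICALP 2021}. arXiv:2105.01861.

\bibitem{Rabin69}
M.~O. Rabin.
Decidability of second-order theories and automata on infinite trees.
\emph{Transactions of the AMS} 141, 1--35, 1969.

\bibitem{SW14}
S.~Salvati and I.~Walukiewicz.
Krivine machines and higher-order schemes.
\emph{Information and Computation} 239, 340--355, 2014.

\bibitem{SW15}
S.~Salvati and I.~Walukiewicz.
A model for behavioural properties of higher-order programs.
In \emph{CSL 2015}.

\bibitem{Tait67}
W.~W. Tait.
Intensional interpretations of functionals of finite type I.
\emph{Journal of Symbolic Logic} 32(2), 198--212, 1967.

\bibitem{Thomas97}
W.~Thomas.
Languages, automata, and logic.
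In \emph{Handbook of Formal Languages}, vol.~3, 389--455. Springer, 1997.

\bibitem{Tsukada16}
T.~Tsukada.
Negations in refinement type systems.
Talk at the Institute for Mathematical Sciences, Singapore, September 2016.

\bibitem{TO14}
T.~Tsukada and C.-H.~L. Ong.
Compositional higher-order model checking via $\omega$-regular games over B\"ohm
trees. In \emph{CSL-LICS 2014}.

\bibitem{Wal01}
I.~Walukiewicz.
Pushdown processes: games and model-checking.
\emph{Information and Computation} 164(2), 234--263, 2001.

\bibitem{Wal19}
I.~Walukiewicz.
Lambda Y-calculus with priorities.
In \emph{LICS 2019}, 1--13.

\bibitem{Zielonka98}
W.~Zielonka.
Infinite games on finitely coloured graphs with applications to automata on
infinite trees.
\emph{Theoretical Computer Science} 200, 135--183, 1998.

\end{thebibliography}

\end{document}
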